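\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\demo}{{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{^{\rm ab}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Outer automorphisms of free-by-cyclic groups in rank 2:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_\phi=F_2\rtimes_\phi\Z$. Bogopolski, Martino and Ventura described
$Out(M_\phi)$ in terms of the matrix of $\phi$ in $GL_2(\Z)$. We give a short,
elementary proof of their theorem. Its two hardest cases are settled together
by one observation: the stable letter acts as a scalar on the abelianisation of
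a characteristic subgroup.
\end{abstract}

\section{Introduction}

Let $F_n$ be a free group of rank $n\geqslant 2$. Each $\phi\in Aut(F_n)$ has a
\emph{mapping torus}
$$
M_\phi=F_n\rtimes_\phi\Z=\langle F_n,\,t\mid t^{-1}xt=x\phi\ \ (x\in F_n)\rangle .
$$
Our purpose is to give a short proof of the description of $Out(M_\phi)$ for
$n=2$, due to Bogopolski, Martino and Ventura~\cite{BMV}.

All maps act on the right. We write $[\phi]$ for the outer class of $\phi$,
$\gamma_w$ for the map $x\mapsto w^{-1}xw$, $G'$ for the commutator subgroup of
a group $G$, and $C(g)$ for the centraliser of an element $g$. The row vector
of exponent sums of $x\in F_n$ is $\bar x$, and $\phi\ab\in GL_n(\Z)$ is the
matrix defined by $\overline{x\phi}=\bar x\,\phi\ab$. Automorphisms of $M_\phi$
are denoted by capital Greek letters. The classes of those which map $F_n$ onto
itself form a subgroup $S\leqslant Out(M_\phi)$.

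In higher rank, $Out(M_\phi)$ has been studied through actions on trees.
Levitt's work~\cite{L} covers the case where $[\phi]$ has finite order. Andrew
and Martino~\cite{AM} proved finite generation when $\phi$ grows linearly or
$n=3$, and Andrew, Guerch, Horbez and Wade~\cite{AGHW} have recently shown that
$Out(M_\phi)$ is always of type VF. For the description in rank 2 the last two
papers refer to~\cite{BMV}, which contains the only complete proof known to us.

Section~\ref{n} contains two lemmas valid in every rank, and
Section~\ref{back} the facts we need about $2\times2$ matrices. In
Section~\ref{two} we prove the following theorem. Apart from textbook facts,
the only result used without proof is Nielsen's isomorphism
$Out(F_2)\cong GL_2(\Z)$.

\begin{thm}[{\cite[Theorem 1.1]{BMV}}]\label{main}
Let $\phi$ be an automorphism of $F_2=\langle a,b\rangle$ and put $A=\phi\ab$.
Exactly one of the following five hypotheses holds, and it determines
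$Out(M_\phi)$ as stated.
\begin{itemize}
\item[i)] If $A=I$, then $Out(M_\phi)\cong(\Z^2\rtimes C_2)\rtimes GL_2(\Z)$.
Here the group $C_2$ of order two acts on $\Z^2$ by negation, while $GL_2(\Z)$
centralises $C_2$ and acts on $\Z^2$ by multiplying column vectors.
\item[ii)] If $A=-I$, then $Out(M_\phi)\cong PGL_2(\Z)\times C_2$.
\item[iii)] If $A\neq-I$ and $1$ is not an eigenvalue of $A$, then
$Out(M_\phi)$ is finite.
\item[iv)] If $A$ is conjugate to $\mat1k0{-1}$ with $k\in\Z$, then
$Out(M_\phi)$ is virtually $\Z$.
\item[v)] If $A$ is conjugate to $\mat1k01$ with $0\neq k\in\Z$, then
$Out(M_\phi)$ is virtually $\Z$.
\end{itemize}
\end{thm}

The difficulty lies in (iv) and (v), where $S$ is finite but $F_2$ is not
characteristic. For suitable generators, $F_2$ is moved by the automorphism
$$
\Psi\colon\quad a\mapsto ta,\qquad b\mapsto b,\qquad t\mapsto t,
$$
and one must show that the powers of $\Psi$ account for all the images of
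$F_2$. This automorphism and this strategy come from~\cite{BMV}, where the two
cases receive different proofs. Case (iv) is treated there by passing to a
subgroup $F_2\times\Z$ of index two and to a subgroup of finite index in
$Aut(M_\phi)$. Case (v) requires the fixed subgroup and the periodic conjugacy
classes of $\phi$, followed by a sequence of normalisations of the images of
$a$, $b$ and $t$; see \cite[Lemma 4.2, Propositions 4.3 and 4.4]{BMV}.

We replace both arguments by Lemma~\ref{key}. If $K$ is the normal closure of
$b$, then $a$ acts on $K/K'$ as a shift and $t$ acts as $\pm1$. No automorphism
can confuse these two behaviours, so every automorphism is triangular on
$M_\phi/K\cong\Z^2$, and the required power of $\Psi$ is read off from the
off-diagonal entry. For (i)--(iii) we follow the lines of~\cite{BMV}, with some
shortcuts.

The module $K/K'$ is the classical Alexander module. Its use in studying the
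fibrations of a manifold or a group is well established; see
McMullen~\cite{M} and Button~\cite{B}. The possible images of $F_2$ could also
be restricted by the formula of Cashen and Levitt~\cite[Theorem 1.1]{CL} for
the ranks of fibres, which is proved using hierarchies of splittings. We need
none of these results.

Our proof also gives the exact index of the cyclic subgroup. In case (v), the
upper bound is implicit in~\cite{BMV}.

\begin{cor}
The index of $\langle[\Psi]\rangle$ in $Out(M_\phi)$ is $4$ in case (iv) and
$4|k|$ in case (v).
\end{cor}

\demo Take $a\phi=ab^k$ and $b\phi=b^\epsilon$, where $\epsilon=\det A$. By
Proposition~\ref{shear} below, the index is $|S|$. The automorphism
$a\mapsto a$, $b\mapsto b^{-\epsilon}$, $t\mapsto t^{-1}$ inverts $M_\phi/F_2$,
so $|S|=2\,|C(A):\langle A\rangle|$ by Lemma~\ref{restrict}. Finally,
$C(A)=\{\pm I,\pm A\}$ in case (iv), and $C(A)=\{\pm\mat1j01\mid j\in\Z\}$ in
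case (v). \qed

\section{Results for arbitrary rank}\label{n}

Call an automorphism of $M_\phi$ \emph{positive} if it maps $F_n$ onto itself
and induces the identity on $M_\phi/F_n\cong\Z$. These automorphisms form a
group $Aut^+(M_\phi)$ containing $Inn(M_\phi)$, and its image $S^+$ in
$Out(M_\phi)$ has index at most two in $S$. Both lemmas of this section are
standard; compare \cite[Proposition 2.3 and Theorem 2.4]{BMV}.

\begin{lem}\label{restrict}
A positive automorphism is determined by its restriction to $F_n$. Moreover,
$S^+\cong C([\phi])/\langle[\phi]\rangle$, the centraliser being taken in
$Out(F_n)$.
\end{lem}

\demo A positive automorphism has the form $x\mapsto x\psi$ $(x\in F_n)$,
$t\mapsto tw$, with $\psi\in Aut(F_n)$ and $w\in F_n$. Conversely, these
formulas respect the relations of $M_\phi$ exactly when
$\phi\psi=\psi\phi\gamma_w$. The resulting endomorphism is then bijective,
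being so on $F_n$ and on $M_\phi/F_n$. Given $\psi$, such a $w$ exists if and
only if $[\psi]\in C([\phi])$, and it is unique because $F_n$ has trivial
centre. So restriction is an isomorphism from $Aut^+(M_\phi)$ onto the preimage
of $C([\phi])$ in $Aut(F_n)$. It carries $Inn(M_\phi)$ onto
$\langle\phi,Inn(F_n)\rangle$, which is the preimage of
$\langle[\phi]\rangle$. \qed

\begin{lem}\label{char}
Let $N$ be a normal subgroup of a group $G$. If $G/N$ is free abelian and $N$
has finite image in $G/G'$, then $N$ is characteristic. In particular, $F_n$ is
characteristic in $M_\phi$ when $1$ is not an eigenvalue of $\phi\ab$.
\end{lem}

\demo The hypotheses make $N$ the preimage of the torsion subgroup of $G/G'$.
The image of $F_n$ in $M_\phi/M_\phi'$ is the cokernel of $\phi\ab-I$, which is
finite when $\det(\phi\ab-I)\neq0$. \qed

\section{$Out(F_2)$ and $GL_2(\Z)$}\label{back}

\begin{thm}[{Nielsen; see \cite[Chapter I, Section 4]{LS}}]\label{nielsen}
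The map $[\phi]\mapsto\phi\ab$ is an isomorphism from $Out(F_2)$ onto
$GL_2(\Z)$.
\end{thm}

A change of basis of $F_2$ conjugates $\phi$, and replacing $t$ by $tw$
replaces $\phi$ by $\phi\gamma_w$. Neither alters the group $M_\phi$. So, by
Theorem~\ref{nielsen}, we are free to replace $\phi$ by any automorphism whose
matrix is conjugate to $\phi\ab$ in $GL_2(\Z)$.

The following facts are well known.

\begin{lem}\label{matrix}
Let $A\in GL_2(\Z)$.
\begin{itemize}
\item[i)] If $1$ is an eigenvalue of $A$, then $A$ is conjugate in $GL_2(\Z)$
to $\mat1k0\epsilon$, where $k\in\Z$ and $\epsilon=\det A$.
\item[ii)] If $A\neq\pm I$, then $C(A)/\langle A\rangle$ is finite.
\end{itemize}
\end{lem}

\demo For (i), extend a primitive integral column vector fixed by $A$ to a
basis of $\Z^2$.

For (ii), suppose first that $A$ has a repeated eigenvalue, necessarily
$\pm1$. By (i) we may take $A=\pm\mat1k01$ with $k\neq0$. Then $A$ has infinite
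order in $C(A)=\{\pm\mat1j01\mid j\in\Z\}\cong C_2\times\Z$, and we are done.

Otherwise, fix an eigenbasis of $\mathbb{C}^2$ for $A$, whose first eigenvalue
$\lambda$ satisfies $|\lambda|\geqslant1$. In this basis every $B\in C(A)$ is
diagonal, with entries $\mu,\mu'$ such that $|\mu\mu'|=1$. Those $B$ with
$1\leqslant|\mu|\leqslant|\lambda|$ form a bounded, hence finite, set of
integral matrices. If $|\lambda|>1$, this set meets every coset of
$\langle A\rangle$. If $|\lambda|=1$, it is the whole of $C(A)$. Indeed, either
$\lambda$ is not real, and then $\mu$ and $\mu'$ are complex conjugates; or
$\lambda=\pm1$ has a primitive integral eigenvector, which $B$ must send to a
primitive multiple of itself, so that $\mu=\pm1$. \qed

\section{Rank 2: proof of Theorem~\ref{main}}\label{two}

We begin with the main observation. It concerns the groups
\begin{equation}\label{pres}
M=\langle a,b,t\mid t^{-1}at=ab^k,\ t^{-1}bt=b^\epsilon\rangle,
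\qquad \epsilon=\pm1,\quad (k,\epsilon)\neq(0,1).
\end{equation}
Let $K$ be the normal closure of $b$ in $M$. Then $M/K$ is free abelian with
basis $a,t$, and $F_2/K=\langle a\rangle$. Thus $K$ consists of the elements of
$F_2$ with $a$-exponent sum zero, and so it is free on the Schreier basis
$b_i=a^{-i}ba^i$, $i\in\Z$.

\begin{lem}\label{key}
The subgroups $K$ and $\langle K,t\rangle$ are characteristic in $M$.
\end{lem}

\demo Both $b^k$ and $b^{\epsilon-1}$ lie in $M'$, so $b$ has finite order in
$M/M'$. Hence $K$ is characteristic, by Lemma~\ref{char}.

Conjugation gives an action of the abelian group $M/K$ on $K/K'$, which is free
abelian on the $b_i$. The element $a$ acts as the shift $b_i\mapsto b_{i+1}$.
The action of $t$ commutes with this shift and sends $b_0$ to $b_0^\epsilon$,
so it sends every $b_i$ to $b_i^\epsilon$. Thus $a^pt^q$ acts by
$b_i\mapsto b_{i+p}^{\,\epsilon^q}$, and therefore
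$$
\langle K,t\rangle=\{g\in M\mid g\text{ acts on }K/K'\text{ as the identity or
as inversion}\}.
$$
The right-hand side is defined in terms of the characteristic subgroup $K$
alone, so it is characteristic. \qed

{\it Proof of Theorem~\ref{main}.} If $1$ is not an eigenvalue of $A$, we are
in exactly one of the cases (ii) and (iii). If it is, Lemma~\ref{matrix}~(i)
puts us in case (i) when $A=I$, in case (iv) when $\det A=-1$, and in case (v)
otherwise. So the five cases are exhaustive and mutually exclusive. Note also
that, by Lemma~\ref{restrict}, Theorem~\ref{nielsen} and
Lemma~\ref{matrix}~(ii),
\begin{equation}\label{finite}
S\text{ is finite whenever }A\neq\pm I.
\end{equation}

In case (i) we may take $\phi$ to be the identity, so that
$M_\phi=F_2\times\langle t\rangle$ has centre $\langle t\rangle$. The action on
$M_\phi/\langle t\rangle$ gives a homomorphism $Aut(M_\phi)\to Aut(F_2)$, which
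we split by letting each $\theta\in Aut(F_2)$ fix $t$. Its kernel consists of
the maps
$$
\Lambda_{u,\delta}\colon\quad x\mapsto x\,t^{\bar xu}\ \ (x\in F_2),\qquad
t\mapsto t^\delta,
$$
where $u\in\Z^2$ is a column vector and $\delta=\pm1$. Evaluating on $x$ and
$t$ gives
$$
\Lambda_{u,\delta}\Lambda_{v,\eta}=\Lambda_{\eta u+v,\,\delta\eta},\qquad
\theta\Lambda_{u,\delta}\theta^{-1}=\Lambda_{\theta\ab u,\,\delta}.
$$
Hence $Aut(M_\phi)\cong(\Z^2\rtimes C_2)\rtimes Aut(F_2)$, with the stated
actions. The inner automorphisms form the subgroup $Inn(F_2)$ of the last
factor, and factoring it out proves (i).

In case (ii), $F_2$ is characteristic by Lemma~\ref{char}, and we may assume
that $\phi$ inverts $a$ and $b$. Since $\phi=\phi^{-1}$, there is an involution
$\Upsilon$ of $M_\phi$ which fixes $F_2$ pointwise and inverts $t$. For positive
$\Theta$, the automorphism $\Upsilon\Theta\Upsilon$ is positive and agrees with
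$\Theta$ on $F_2$, so it equals $\Theta$ by Lemma~\ref{restrict}. Hence
$Aut(M_\phi)=Aut^+(M_\phi)\times\langle\Upsilon\rangle$, and the same lemma
gives
$$
Out(M_\phi)\cong S^+\times C_2\cong\bigl(GL_2(\Z)/\langle-I\rangle\bigr)\times C_2
=PGL_2(\Z)\times C_2 .
$$

In case (iii), $Out(M_\phi)=S$ by Lemma~\ref{char}, and this group is finite
by~(\ref{finite}).

In cases (iv) and (v) we may assume that $M_\phi$ is the group~(\ref{pres}).
Both then follow from~(\ref{finite}) and the next proposition. \qed

\begin{prop}\label{shear}
Let $M$ be as in~(\ref{pres}). The map $\Psi\colon a\mapsto ta$, $b\mapsto b$,
$t\mapsto t$ is an automorphism of $M$, and $\langle[\Psi]\rangle$ is an
infinite cyclic subgroup of index $|S|$ in $Out(M)$.
\end{prop}

\demo For every $m\in\Z$ we have $t^{-1}(t^ma)t=(t^ma)b^k$. So $\Psi$ is an
automorphism, whose $m$-th power sends $a$ to $t^ma$.

Let $\Theta\in Aut(M)$. By Lemma~\ref{key}, it induces an automorphism of
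$M/K=\langle a\rangle\times\langle t\rangle$ which maps $\langle t\rangle$ onto
itself, and which therefore sends $a$ to $(t^ra)^{\pm1}$ for some $r\in\Z$.
Hence
$$
(F_2\Theta\Psi^m)/K=\langle t^{r+m}a\rangle ,
$$
and so $[\Theta\Psi^m]\in S$ for exactly one integer $m$, namely $m=-r$. It
follows that $[\Psi]$ has infinite order, and that each coset
$[\Theta]\langle[\Psi]\rangle$ contains exactly one element of $S$. \qed

\end{document}
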